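\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title{Swan divisors and curves by Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hu's theorem that, on a smooth variety, the
Abbes--Saito Swan conductor of an \'etale sheaf is determined by the classical
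Swan conductors of its restrictions to curves. The proof uses the definition and
first properties of the ramification groups, Hensel's lemma, and the
semi-continuity theorem of Deligne and Laumon. Singular supports, characteristic
cycles and the structure of the graded pieces of the ramification filtration are
not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
On a curve over a perfect field, the wild ramification of an \'etale sheaf at a
point is measured by the Swan conductor. There are two ways to carry this
invariant to higher dimensions. Following Deligne, one may pull the sheaf back to
all curves. Following Abbes and Saito \cite{as1}, one may work at the generic
points of the boundary, where the residue fields are imperfect. Esnault and Kerz
\cite{ek} expected the two methods to give the same bound. Their expectation is
formulated in \cite{barr} as Conjectures A and B.

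\subsection{}\label{setting}
Let $k$ be a perfect field of characteristic $p>0$ and $\Lambda$ a finite field
of characteristic $\ell\neq p$. Let $X$ be a smooth $k$-scheme, $D$ a reduced
divisor on $X$ with irreducible components $D_i$, and $\sF$ a locally constant
constructible sheaf of $\Lambda$-modules on $U=X-D$. The logarithmic ramification
filtration at the generic point of $D_i$ defines a Swan conductor
$\sw_{D_i}(\sF)$ (see \ref{swan}). The \emph{Swan divisor} is
\[
\SW_X(\sF)=\sum_i\sw_{D_i}(\sF)\cdot D_i .
\]
Write $\mathcal C(X)$ for the set of morphisms $g:C\to X$ obtained by normalizing
an integral closed curve of $X$ that does not lie in $D$. Given a divisor $R$
supported on $D$, the ramification of $\sF$ is \emph{bounded by $R$ in the sense
of Deligne} if $g^*R\geq\SW_C(g^*\sF)$ for all $g\in\mathcal C(X)$.

Our purpose is to reprove the following result. The equivalence of (1) and (4) is
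Conjecture A, and part (ii) is Conjecture B, under the stated smoothness
hypotheses.

\begin{theorem}[{Hu, \cite[Theorems 1.7 and 6.5--6.7]{hu}}]\label{main}
In the situation of \ref{setting}, suppose that $D$ has simple normal crossings.
\begin{itemize}
\item[(i)] For a Cartier divisor $R$ supported on $D$, the following are
equivalent:
\begin{itemize}
\item[(1)] the ramification of $\sF$ is bounded by $R$ in the sense of Deligne;
\item[(2)] $R\geq\SW_X(\sF)$;
\item[(3)] $h^*R\geq\SW_Z(h^*\sF)$ for every morphism $h:Z\to X$ from a smooth
$k$-scheme such that $Z\times_XD$ is a Cartier divisor;
\item[(4)] the inequality in {\rm(3)} holds whenever $h$ is birational,
$h^{-1}(U)=U$, and $(Z\times_XD)_{\mathrm{red}}$ has simple normal crossings.
\end{itemize}
\item[(ii)] If $D$ is irreducible, hence smooth, then
\[
\sw_D(\sF)=\sup_{(g,y)}\frac{\sw_y(g^*\sF)}{m_y(g^*D)},
\]
where $g\in\mathcal C(X)$, $y\in g^{-1}(D)$ and $m_y$ is the multiplicity at $y$.
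The same holds if $g$ runs over the immersions into $X$ of smooth curves not
contained in $D$.
\end{itemize}
\end{theorem}

\subsection{}
Barrientos \cite{barr} treated sheaves of rank $1$ by computing with Witt
vectors. For general rank, Hu uses tame covers to reduce to two theorems on total
dimensions. One is Saito's equality on curves transversal to the singular support
\cite[Corollary 3.9]{wr}. The other is the pull-back inequality of Hu and Yang
\cite[Theorem 4.2]{HY}, which builds on that equality and on the Deligne--Laumon
theorem \cite{lau}. This route requires the structure of the graded pieces of the
ramification filtration, characteristic forms and non-degenerate ramification,
and it is expressed through the theory of \cite{bei,cc}. The later analogue for
largest slopes \cite{hu2} rests on the same foundations.

\subsection{}
Of these ingredients we keep the tame covers and the Deligne--Laumon theorem,
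which concerns only classical Swan conductors. From the theory of Abbes and Saito
we take only the statements of \cite[\S3]{as1} recalled in \ref{asdef} and
\ref{asprop}. The proof consists of two independent inequalities. In each we
allow an error bounded by a constant multiple of the rank, since tame covers make
it negligible.

To find curves with large conductor, we observe that a bound on the classical
ramification in one direction makes the Taylor expansion in that direction
integral. Composing the expansions in $\dim X$ independent directions splits the
affinoid of Abbes and Saito (Proposition \ref{split}). So the classical slope of
an irreducible representation cannot be too small in all of these directions.

To bound the conductor on an arbitrary curve, we deform the curve by the explicit
formula \eqref{family}, keeping its order of contact with each $D_i$. The generic
member meets each $D_i$ at its generic point, where the bound is just the
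functoriality of ramification groups. No transversality has to be arranged.

\subsection{}
Several ideas are borrowed. The use of tame covers of large degree is attributed
to Saito in \cite{hu}, and the tangent curves of Proposition \ref{lower} are of
the kind used in \cite{barr,hu}. Deforming a curve in order to apply \cite{lau}
is the strategy of \cite{HY}. Tilting the coefficient field before making it
perfect goes back to Borger \cite{borger} and is used by Kedlaya and Xiao
\cite{ked,xl1,xl2}. These last papers also read ramification from radii of
convergence, one derivation at a time, using $p$-adic differential modules.
Proposition \ref{split} is an elementary one-sided version of this idea, and of
the description of the affinoids by neighborhoods of the diagonal
\cite{as2,wr,xl1}. Lemma \ref{taylor} is a variant of Krasner's lemma.

Sharper comparisons with the classical filtration than our Corollary \ref{local}
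are known, notably Saito's \cite[Theorem 2.3]{char}, which is deduced from
\cite{graded}. We do not use them. What we contribute is the observation that a
rough comparison suffices and has a short direct proof, together with the
deformation \eqref{family}.

\subsection{}
After fixing notation in \S2, we collect the facts we need on ramification in
\S3. The local comparison is proved in \S4. The two inequalities on curves and
Theorem \ref{main} are proved in \S5.

\section{Notation}

\subsection{}
The fields $k$ and $\Lambda$ are as in \ref{setting}. Smooth $k$-schemes are
separated and of finite type, and smooth $k$-curves are connected. Swan divisors
are treated as divisors with rational coefficients; their integrality plays no
role. For $h:Z\to X$, we write $h^*\sF$ for the pull-back of $\sF$ to
$h^{-1}(U)$.

\subsection{}
For a complete discrete valuation field $K$ of characteristic $p$, we denote by
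$\sO_K$ its valuation ring and by $G_K$ its absolute Galois group. A
\emph{representation} of $G_K$ is a finite-dimensional $\Lambda$-vector space
with a continuous action. The \emph{local field} of a smooth scheme along a prime
divisor is the fraction field of the completed local ring at the generic point of
the divisor. Henselizing instead of completing gives the same Galois group and
filtrations.

\section{Ramification groups and Swan conductors}

\subsection{}\label{asdef}
The group $G_K$ carries the ramification filtration $(G_K^r)$ and the logarithmic
one $(G^r_{K,\log})$, for $r\in\bQ_{>0}$. Both are decreasing filtrations by
closed normal subgroups. We need the definition of the first
\cite[\S3.1, Remark 3.5]{as1}. Let $\pi$ be a uniformizer of $K$ and $L/K$ a
finite Galois extension with group $G$. Choose a presentation
$\sO_L=\sO_K[T_1,\dots,T_m]/(f_1,\dots,f_q)$ and consider the $K$-affinoid
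\[
\cY^r_{L/K}=\{\,|T_i|\leq1,\ |f_l(T)|\leq|\pi|^r\ \text{ for all }i,l\,\}.
\]
Each $\sigma\in G$ gives a point of $\cY^r_{L/K}$, by applying $\sigma$ to the
generators. This identifies the set of geometric connected components of
$\cY^r_{L/K}$ with $G/G^r$, where $G^r$ is the image of $G^r_K$.

\subsection{}\label{asprop}
The logarithmic filtration enters only through the following properties
\cite[Proposition 3.15]{as1}, valid for all $r\in\bQ_{>0}$.
\begin{itemize}
\item[(a)] The group $G^r_{K,\log}$ is pro-$p$, and
$G_K^{r+1}\subseteq G^r_{K,\log}\subseteq G^r_K$.
\item[(b)] If $K'/K$ is finite and tame of ramification index $e$, then
$G^{er}_{K',\log}=G^r_{K,\log}$.
\item[(c)] If the residue field is perfect, $(G^r_{K,\log})$ is the classical
filtration in the upper numbering.
\end{itemize}

\subsection{}\label{swan}
The \emph{Swan conductor} of a representation $M$ is the sum of its logarithmic
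slopes counted with multiplicity. Equivalently,
\[
\sw_KM=\int_0^\infty\dim\big(M/M^{G^r_{K,\log}}\big)\,dr ,
\]
the integrand being a step function. By (a), it is additive in exact sequences.
By (b), a finite tame extension multiplies it by the ramification index. If $M$
is irreducible, the invariants of a normal subgroup are $0$ or $M$. In that case
$\sw_KM=r\cdot\dim M$, where the \emph{slope} $r$ is the infimum of the $r'>0$
such that $G^{r'}_{K,\log}$ acts trivially. In \ref{setting}, $\sw_{D_i}(\sF)$ is
the Swan conductor of $\sF$ over the local field along $D_i$.

The next lemma is standard. We include a proof because \cite[\S3]{as1} considers
only finite extensions.

\begin{lemma}\label{funct}
Let $K'/K$ be any extension of complete discrete valuation fields, of
ramification index $e$. Then $\sw_{K'}M\leq e\cdot\sw_KM$ for every
representation $M$ of $G_K$.
\end{lemma}

\begin{proof}
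Let $L/K$ be finite Galois and $L'=LK'$. Enlarge a system of generators of
$\sO_L$ over $\sO_K$ to one of $\sO_{L'}$ over $\sO_{K'}$. Forgetting the new
coordinates maps $\cY^{er}_{L'/K'}$ to $\cY^r_{L/K}\widehat\otimes_KK'$, and the
point $\sigma$ to $\sigma|_L$. Geometric connected components are unchanged by
extension of the ground field \cite[\S3.2]{con}, so $G^{er}_{K'}$ maps into
$G^r_K$. By \ref{asprop}(a), $G^{e(r+1)}_{K',\log}$ maps into $G^r_{K,\log}$.
Hence
\[
\sw_{K'}M\leq e\,(\sw_KM+\dim M).
\]
Apply this to $K'(\pi^{1/N})/K(\pi^{1/N})$ with $p\nmid N$. By \ref{asprop}(b),
we get $\sw_{K'}M\leq e\,(\sw_KM+N^{-1}\dim M)$. Now let $N\to\infty$.
\end{proof}

\begin{theorem}[{Deligne and Laumon, \cite[Th\'eor\`eme 2.1.1]{lau}}]\label{DL}
Let $S$ be an excellent Noetherian scheme over $k$ and $Y\to S$ a smooth
separated morphism of finite type and relative dimension $1$. Let $E\subset Y$ be
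a closed subscheme, finite and flat over $S$, and $\sG$ a locally constant sheaf
of $\Lambda$-modules of constant finite rank $\rho$ on $Y-E$. Then the function
\[
s\longmapsto\sum_{y\in E_{\bar s}}\big(\sw_y(\sG|_{(Y-E)_{\bar s}})+\rho\big),
\]
where $\bar s$ is the spectrum of an algebraic closure of $k(s)$, is
constructible and lower semi-continuous on $S$.
\end{theorem}

For irreducible $S$, this function is therefore at most its generic value, with
equality on a dense open subset.

\section{Taylor expansions along transversal curves}

\subsection{}\label{coord}
In this section, $X$ is a $k$-scheme with an \'etale morphism
$(x_0,\dots,x_d):X\to\bA^{d+1}_k$, where $d\geq1$. We put $\tau=x_0$ and assume
that the divisor $D=(\tau)$ is irreducible. Let $\xi$ be its generic point and
$K$ the local field along $D$. For $c\in\Gamma(X,\sO_X)$, put
\begin{equation}\label{si}
s_i=x_i-c^i\tau\qquad(1\leq i\leq d).
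\end{equation}
The residues of the $s_i$ form a separating transcendence basis of $k(\xi)$ over
$k$. By Hensel's lemma, $k(s_1,\dots,s_d)$ lies in a unique coefficient field
$F_c$ of $\sO_K$. Thus $\sO_K=F_c[[\tau]]$. The $F_c$-linear derivation
$\partial_c=d/d\tau$ kills the $s_i$, so
\begin{equation}\label{vdm}
\partial_c(x_i)\equiv c^i\pmod\tau\qquad(0\leq i\leq d).
\end{equation}
Put $K_c=F_c^{\mathrm{perf}}((\tau))$. This field has a perfect residue field,
and it is the completion of a purely inseparable extension of $K$. Hence
$G_{K_c}=G_K$, and each $c$ provides a classical filtration $(G^r_{K_c,\log})$ on
this one group.

\begin{lemma}\label{taylor}
Let $L/K$ be a finite Galois extension and $a\geq2$ an integer such that
$G^{a-1}_{K_c,\log}$ acts trivially on $L$. Then the $F_c$-algebra homomorphism
\[
\theta:\sO_K\to\sO_K[[z]],\qquad f(\tau)\mapsto f(\tau+\tau^az),
\]
extends to a homomorphism $\sO_L\to\sO_L[[z]]$ which is the identity modulo $z$.
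\end{lemma}

\begin{proof}
As $L/K$ is separable, $\theta$ has a unique extension $L\to L[[z]]$ which is the
identity modulo $z$. We must show that it preserves integrality. The same
construction applies to $LK_c/K_c$, and the two extensions are compatible by
uniqueness. Since $\sO_L=L\cap\sO_{LK_c}$, we may replace $L/K$ by $LK_c/K_c$.
Then $\sO_L=\sO_K[u]$ for some $u$ \cite[III, Proposition 12]{serre}. Let $P$ be
the minimal polynomial of $u$. We may assume that $G=\Gal(L/K)$ is non-trivial.

Normalize the valuation $v$ by $v(\tau)=1$. Among the elements $u-\sigma u$ with
$\sigma\neq1$, let $\delta$ be one of largest valuation. Let $i\geq-1$ be the
largest integer such that $G_i\neq1$ in the lower numbering. The formula for the
Herbrand function \cite[IV, \S3, Lemma 3]{serre} gives
\[
v(\delta P'(u))=\sum_{\sigma\in G}\min\{v(u-\sigma u),v(\delta)\}
=\varphi_{L/K}(i)+1<a,
\]
where the inequality holds because $\varphi_{L/K}(i)$ is the last jump in the
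upper numbering. Let $P^\theta$ be obtained by applying $\theta$ to the
coefficients of $P$. Since $P^\theta\equiv P$ modulo $\tau^az$, we have
\[
\frac{P^\theta(u+\delta T)}{\delta P'(u)}\ \in\
T\prod_{\sigma\neq1}\Big(1+\frac{\delta}{u-\sigma u}\,T\Big)+z\,\sO_L[[z]][T].
\]
This polynomial has coefficients in $\sO_L[[z]]$. Modulo $z$, it vanishes at
$T=0$ with derivative $1$. By Hensel's lemma, it has a root
$\varepsilon\in z\,\sO_L[[z]]$. Then $u+\delta\varepsilon$ is the root of
$P^\theta$ congruent to $u$ modulo $z$. So
$\theta(u)=u+\delta\varepsilon\in\sO_L[[z]]$.
\end{proof}

\begin{proposition}\label{split}
Let $L/K$ be a finite Galois extension, $a\geq2$ an integer, and
$c_0,\dots,c_d\in\Gamma(X,\sO_X)$ functions with distinct images in $k(\xi)$. If
$G^{a-1}_{K_{c_j},\log}$ acts trivially on $L$ for every $j$, then so does
$G_K^{a+1}$.
\end{proposition}

\begin{proof}
Lemma \ref{taylor} gives $k$-algebra homomorphisms
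$\theta_j:\sO_L\to\sO_L[[z_j]]$. Apply them one after another, each acting on
coefficients. We obtain a homomorphism
\[
\Theta:\sO_L\to\sO_L[[z_0,\dots,z_d]]
\]
which is the identity modulo $(z_0,\dots,z_d)$. For $f\in\sO_K$, we have
$\theta_j(f)\in f+\tau^az_j\partial_{c_j}(f)+\tau^az_j^2\sO_K[[z_j]]$. It follows
that
\[
\Theta(x_i)=x_i+\tau^aw_i,\qquad\text{with}\quad
w_i\equiv\sum_j\partial_{c_j}(x_i)\,z_j\mod(z_0,\dots,z_d)^2 .
\]
By \eqref{vdm}, the matrix $(\partial_{c_j}(x_i))$ reduces modulo $\tau$ to an
invertible Vandermonde matrix. So the $w_i$ are a new system of variables:
$\sO_L[[z_0,\dots,z_d]]=\sO_L[[w_0,\dots,w_d]]$.

Take a presentation of $\sO_L$ as in \ref{asdef}. The affinoid algebra of
$\cY^{a+1}_{L/K}$ is $A[1/\tau]$, where $A$ is the $\tau$-adically complete ring
\[
A=\sO_K\langle T_1,\dots,T_m,V_1,\dots,V_q\rangle/
(f_l-\tau^{a+1}V_l)_{1\leq l\leq q}.
\]
There is a tautological $\sO_K$-algebra homomorphism $\sO_L\to A/\tau^{a+1}A$.
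Since $\sO_L$ is regular and $k$ is perfect, $\sO_L$ is formally smooth over $k$
for its adic topology \cite[$0_{\mathrm{IV}}$, 19.6.4]{ega}. The homomorphism
therefore lifts to a $k$-algebra homomorphism $\alpha:\sO_L\to A$.

We use $\Theta$ to make $\alpha$ linear over $\sO_K$. We have
$\alpha(x_i)\equiv x_i$ modulo $\tau^{a+1}A$. In particular, $\alpha(\tau)$ is
$\tau$ times a unit, so we can write
\[
x_i=\alpha(x_i)+\alpha(\tau)^ab_i\qquad\text{with}\quad b_i\in\tau A .
\]
Let $\beta:\sO_L\to A$ be the composite of $\Theta$ with the homomorphism
$\sO_L[[w_0,\dots,w_d]]\to A$ which is $\alpha$ on coefficients and sends $w_i$
to $b_i$. Then $\beta(x_i)=x_i$ for all $i$, and $\beta\equiv\alpha$ modulo
$\tau A$. So $\beta|_{\sO_K}$ agrees with the structure map $\sO_K\to A$ on
$k[x_0,\dots,x_d]$, and also modulo $\tau A$. The two maps agree on $\sO_{X,\xi}$
because $X$ is \'etale over $\bA^{d+1}_k$, and on $\sO_K$ by continuity.

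Thus $\beta$ defines a $K$-morphism $\cY^{a+1}_{L/K}\to\mathrm{Sp}(L)$. Its
source is non-empty, so it has at least $[L:K]$ geometric connected components.
By \ref{asdef}, the image of $G_K^{a+1}$ in $\Gal(L/K)$ is trivial.
\end{proof}

\begin{corollary}\label{local}
Let $M$ be a representation of $G_K$. For all but finitely many
$c\in\{x_1,x_1^2,x_1^3,\dots\}$, we have
\[
\sw_{K_c}M\geq\sw_KM-3\dim M .
\]
\end{corollary}

\begin{proof}
By additivity, we may assume that $M$ is irreducible. Since $G_{K_c}=G_K$, it has
a single slope $r_c$ over $K_c$, as well as a single slope $r$ over $K$. The
powers of $x_1$ have distinct images in $k(\xi)$. Suppose that $r_c<r-3$ for
$d+1$ of them. For these $c$, the integer $a=\lceil r\rceil-2$ satisfies
$0\leq r_c<a-1$. Apply Proposition \ref{split} to the extension cut out by $M$.
It shows that $G_K^{a+1}$, and hence its subgroup $G^{a+1}_{K,\log}$, acts
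trivially on $M$. This contradicts $a+1<r$.
\end{proof}

\section{Bounding Swan conductors on curves}

\subsection{}
We return to the situation of \ref{setting}, with $D$ a divisor with simple
normal crossings. We may assume that $X$ is connected. Let $n$ be its dimension
and $\rho$ the rank of $\sF$.

\begin{proposition}\label{upper}
Let $g:C\to X$ be a morphism from a smooth $k$-curve, with $g(C)\not\subseteq D$.
Then $g^*\SW_X(\sF)\geq\SW_C(g^*\sF)$.
\end{proposition}

\begin{proof}
Passing to an algebraic closure of $k$ preserves Swan conductors on curves, and
does not increase the $\sw_{D_i}(\sF)$ by Lemma \ref{funct}. So we assume that
$k$ is algebraically closed. Fix $y\in g^{-1}(D)$, and let $D_1,\dots,D_m$ be the
components through $g(y)$. After shrinking $X$ and $C$, there are no other
components, and there are \'etale coordinates $x_1,\dots,x_n$ on $X$, vanishing
at $g(y)$, with $D_i=(x_i)$ for $i\leq m$. Replacing $x_i$ by $x_i+x_1$ for some
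$i>m$, we may assume that no $g^*x_i$ is zero. Shrinking $C$ again, we have
\[
g^*x_i=t^{e_i}u_i\qquad(1\leq i\leq n),
\]
where $t:C\to\bA^1_k$ is \'etale and vanishes only at $y$, the $u_i$ are units,
and $e_i\geq1$.

Introduce parameters $\lambda_1,\dots,\lambda_n$ and put
$B=\Spec(k[\lambda_1,\dots,\lambda_n])$. Define $C\times B\to\bA^n_k$ by
\begin{equation}\label{family}
x_i=(t-\lambda_i)^{e_i}u_i\qquad(1\leq i\leq n).
\end{equation}
Let $W=(C\times B)\times_{\bA^n_k}X$, with projection $\Gamma:W\to X$ and marked
point $w=(y,0,g(y))$. It is \'etale over $C\times B$, hence a smooth relative
curve over $B$. Near $w$, the restriction of $\Gamma$ to the fiber over $0$ is
$g$. For $i\leq m$, we have $\Gamma^*D_i=e_iE_i$, where the divisor
$E_i=(t-\lambda_i)$ is \'etale over $B$.

The component of $E_i$ through $w$ dominates $D_i$. Indeed, the locus
$\{t=\lambda_i=0\}\subset E_i$ contains $w$ and is smooth of dimension $n-1$. The
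map $\Gamma$ is quasi-finite on this locus, because there
$x_j=(-\lambda_j)^{e_j}u_j(y)$ for all $j$.

Now base change to the henselization $S$ of $B$ at $0$. The connected component
$E_i^\circ$ of $E_i\times_BS$ through $w$ is a section over $S$. The other
components of the $E_i\times_BS$ are closed and miss $w$, so they miss all these
sections. We remove them from $W\times_BS$. Theorem \ref{DL} then applies to
$\Gamma^*\sF$ and the divisor $\sum_{i\leq m}E_i^\circ$, which is finite and flat
over $S$. This divisor meets the closed fiber in $w$ alone, and the geometric
generic fiber in $m$ points $y_1,\dots,y_m$.

By the dominance just proved, $y_i$ maps to the generic point of $D_i$. So the
local field of the geometric generic fiber at $y_i$ is an extension of the local
field along $D_i$, of ramification index $e_i$. Theorem \ref{DL} and Lemma
\ref{funct} give
\[
\sw_y(g^*\sF)+\rho\leq\sum_{i=1}^m\big(e_i\,\sw_{D_i}(\sF)+\rho\big).
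\]
Apply this inequality to the cover of $C$ obtained by adjoining $t^{1/N}$, with
$p\nmid N$. This multiplies $\sw_y(g^*\sF)$ and the $e_i$ by $N$, and leaves $m$
and $\rho$ unchanged. Dividing by $N$ and letting $N\to\infty$, we obtain
$\sw_y(g^*\sF)\leq\sum_{i\leq m}e_i\,\sw_{D_i}(\sF)$.
\end{proof}

\begin{proposition}\label{lower}
Suppose that $n\geq2$ and that $D$ is irreducible. For every positive integer $N$
prime to $p$, there are a smooth $k$-curve $C$, an immersion $g:C\to X$ and a
closed point $y\in C$ such that
\[
m_y(g^*D)=N\qquad\text{and}\qquad\sw_y(g^*\sF)\geq N\cdot\sw_D(\sF)-3\rho .
\]
\end{proposition}

\begin{proof}
Put $d=n-1$. After shrinking $X$ around the generic point of $D$, we have \'etale
coordinates $t,x_1,\dots,x_d$ with $D=(t)$ and $x_1$ invertible. Let
$X'=\Spec(\sO_X[\tau]/(\tau^N-t))$. It has \'etale coordinates
$\tau,x_1,\dots,x_d$, and $D'=(\tau)$ maps isomorphically to $D$. We apply \S4 to
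$(X',D')$ and the representation $M$ defined by $\sF$. By Corollary \ref{local}
and \ref{asprop}(b), there is a power $c$ of $x_1$ with
\[
\sw_{K_c}M\geq N\cdot\sw_D(\sF)-3\rho .
\]

Let $s=(s_1,\dots,s_d):X'\to\bA^d_k$ be given by \eqref{si}. Its restriction to
$D'$ is \'etale, so $s$ is smooth of relative dimension $1$ near $D'$. Choose a
dense open $S\subseteq\bA^d_k$ over which $D'$ is finite. Let $Y$ be the smooth
locus of $s^{-1}(S)\to S$, and $E=D'\cap Y$. Over the perfect closure of $k(S)$,
the generic fiber of $Y$ meets $E$ in one point, whose local field is $K_c$.
Hence, on the geometric generic fiber, the Swan conductor at every point of $E$
equals $\sw_{K_c}M$.

By Theorem \ref{DL}, the function considered there takes its generic value at
some closed point $b\in S$. All geometric fibers of $E\to S$ have the same number
of points. So the Swan conductor on $Y_b$ is at least $\sw_{K_c}M$ at some point
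$y\in E_b$. The fiber $Y_b$ is smooth over $k$, and $\tau$ is a uniformizer at
$y$. Thus $t=\tau^N$ has order $N$ at $y$.

It remains to see that $Y_b\to X$ is an immersion near $y$. The morphism
$s^{-1}(b)\to X$ is finite. The point $y$ is the only one above its image $x$,
and $k(y)=k(x)$. Let $\mu$ be the minimal polynomial of $s_1(y)$ over $k$, which
is separable. On $Y_b$ we have $\mu(s_1)=0$, so
\[
\mu(x_1)=\mu(s_1+c\tau)\equiv\mu'(s_1)\,c\,\tau\pmod{\tau^2}.
\]
Thus the function $\mu(x_1)$ on $X$ pulls back to a uniformizer at $y$, and the
fiber of $s^{-1}(b)\to X$ over $x$ is $\Spec(k(x))$. By Nakayama's lemma, this
morphism is a closed immersion over a neighborhood of $x$. We take for $C$ a
small connected open neighborhood of $y$ in $Y_b$.
\end{proof}

\subsection{}\emph{Proof of Theorem \ref{main}.}
We begin with (ii). For either class of curves, Proposition \ref{upper} shows
that the supremum is at most $\sw_D(\sF)$. For immersed curves, the reverse
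inequality follows from Proposition \ref{lower} by letting $N\to\infty$ if
$n\geq2$, and by taking $C=X$ if $n=1$. It then holds for $\mathcal C(X)$ too,
because a smooth immersed curve is open in the normalization of its closure.

We turn to (i). Condition (3) contains (1) and (4) as special cases, and (4)
gives (2) on taking $h=\mathrm{id}_X$.

Assume (1), and let $\nu_i$ be the coefficient of $D_i$ in $R$. Let $X_i$ be the
complement in $X$ of the other components of $D$. Every smooth curve $g:C\to X_i$
which is immersed and not contained in $D_i$ is open in a member of
$\mathcal C(X)$. Hence $\sw_y(g^*\sF)\leq\nu_i\,m_y(g^*D_i)$ for all
$y\in g^{-1}(D_i)$. By (ii) for $(X_i,D_i\cap X_i)$, we get
$\sw_{D_i}(\sF)\leq\nu_i$. This is (2).

Finally, assume (2) and let $h:Z\to X$ be as in (3). Let $E$ be an irreducible
component of $h^{-1}(D)$, and $\nu$ its coefficient in $h^*R$. Shrinking $Z$
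around the generic point of $E$, we may assume that $E$ is smooth and equal to
$(Z\times_XD)_{\mathrm{red}}$. Let $g:C\to Z$ be a morphism from a smooth curve
with image not contained in $E$. Proposition \ref{upper} for $h\circ g$ gives
$\sw_y(g^*h^*\sF)\leq\nu\,m_y(g^*E)$ for all $y\in g^{-1}(E)$. By (ii) for
$(Z,E)$, we get $\sw_E(h^*\sF)\leq\nu$. This is (3).\hfill$\Box$

\end{document}
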